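# Sampling probabilities, bottlenecks, and computational hardness under selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** No usable general expression is known for the sampling probability of the Wright–Fisher diffusion with genic selection and parent-dependent mutation. We show that the obstacle is one of computational complexity, already for a sample of one individual. Deciding whether the stationary frequency of an allele is close to 0 or close to 1 is NP-hard, even if mutation is reversible and the mutation rate and selection parameters are bounded by the number of alleles. For unrestricted rational parameters the problem is PSPACE-complete, even if all alleles but one have the same fitness. The proofs use the branching behaviour of rare alleles to build logic gates out of genetic drift.

**MSC:** 60J70; 60J90, 68Q17, 92D15.

## 1 Introduction

The Wright–Fisher (WF) diffusion is the basic model of allele frequencies under mutation, selection and genetic drift. Likelihood inference in this model rests on the *sampling probability*, the chance that individuals drawn from a stationary population carry prescribed alleles. Under parent-independent mutation (PIM) it follows from Wright's formula [22]. In general it is known only implicitly, through an infinite recursion or through the ancestral selection graph (ASG) [16]. Favero and Jenkins [9] single this out as an obstacle to inference, and derive an expansion for the regime in which the advantage of one allele tends to infinity. We ask whether any method can be efficient for all parameters. Under standard complexity assumptions, the answer is no.

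The model has $d$ alleles with constant haploid fitnesses, an irreducible mutation matrix, and no population structure. Our lower bounds concern a sample of size one, whose law is the vector of mean allele frequencies. This vector is classical as soon as one ingredient is removed. Without selection it is the stationary vector of the mutation matrix. Without drift it is a Perron eigenvector. Under PIM it is a ratio of Dirichlet integrals.

Section 2 states that, with all the ingredients present, even the crudest approximation is NP-hard. This holds for reversible mutation and polynomially bounded parameters. Without these restrictions the problem is PSPACE-complete.

The mechanism is as follows. Along a long chain of mutations the population advances at an almost deterministic speed, so parallel chains share a clock (Section 3). Constant fitnesses along the chains then act like a prescribed schedule of expansions and contractions. A rare lineage can pass safely through a contraction, but it dies if another lineage expands at the same moment. This is a NOR gate (Section 4). Its analysis uses Feller's branching diffusion, which also describes the unfit alleles in [9]. Rare restarts transfer the result of a computation to the stationary distribution (Section 5). Section 6 contains the two reductions, and Section 7 obtains the upper bound from the ASG.

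Earlier work on computation in this model has sought algorithms. It includes exact simulation of samples and genealogies [10, 21], and asymptotics for large samples or strong selection [7, 8, 9]. Recently, Sant, Jenkins and Ruggiero [18] obtained efficient samplers for any number of alleles under PIM, and Hummel [11] represented stationary moments under parent-dependent mutation by Bernstein duality. Dixit, Srivastava and Vishnoi [4] asked how to estimate stationary mean frequencies efficiently in a discrete model on sequence space, and solved special cases.

The closest hardness results known to us are those of Ibsen-Jensen, Chatterjee and Nowak [12], for fixation in populations that interact on a graph. Hardness is also known to arise from frequency-dependent selection [1] and from succinctly described, exponentially large fitness landscapes [15]. None of these features is present here. Clocks built from chains of states are familiar in population protocols and stochastic reaction networks [2, 20], where logic is performed by reactions between pairs of species. In our setting the lineages interact only through the regulation of total population size.

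## 2 The complexity of the sampling probability

The WF diffusion on the simplex $\Delta\subset\mathbb R^d$ has generator [6, Ch. 10]

$$
\mathcal L=\frac12\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j+\sum_i\Big[\frac\theta2\big((xP)_i-x_i\big)+\frac{x_i}2\Big(\sigma_i-\sum_j\sigma_jx_j\Big)\Big]\partial_i .
$$

We assume that $\theta>0$ and that the stochastic matrix $P$ is irreducible. There is then a unique stationary distribution $\pi$ [19], and the sampling probability is $q(\mathbf n)=\pi(x^{\mathbf n})$, where $x^{\mathbf n}=\prod_ix_i^{n_i}$. Put $q_i=q(e_i)$ and $\sigma=\max_i\sigma_i-\min_i\sigma_i$.

The parameters are rational and are listed explicitly in binary. Let **Gap** be the following promise problem. Given the parameters and an allele $b$, decide whether

$$
q_b\ge 1-2^{-d^{1/600}}\qquad\text{or}\qquad q_b\le 2^{-d^{1/600}} .
$$

**Theorem 2.1.**

**(a) Gap is NP-hard for bounded parameters.** More precisely, it is NP-hard on instances in which $P$ is reversible, $\theta\le d$, and $|\sigma_i|\le d$ for all $i$.

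**(b) Gap is PSPACE-complete.** It remains so on instances with $\sigma_1<0=\sigma_2=\dots=\sigma_d$.

**(c) Sampling probabilities are computable in polynomial space.** On an input of length $\ell$, the number $q(\mathbf n)$ can be computed to within $2^{-k}$ in space polynomial in $\ell+k$. It can also be computed to this accuracy in time $(\theta+\sigma+\|\mathbf n\|_1+k+\ell)^{O(d)}$.

*Proof.* Part (a) is proved in Section 6.1, the hardness in (b) in Section 6.2, and (c) in Section 7. ∎

Repeated draws of a single individual decide Gap, so simulation is hard as well.

**Corollary 2.2.** Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomised algorithm running in time polynomial in $\theta$, $\sigma$ and the input length can draw an allele whose law is within total variation distance $1/3$ of $(q_i)_{i\le d}$. This holds even for reversible $P$.

**Remark 2.3.** These are worst-case statements, and by (c) the number of alleles must grow in (a). The mutation matrices are specially constructed and have some exponentially small entries. We do not settle the cases of symmetric mutation, bounded $\theta$, or a single *advantageous* allele, which is the selection scheme of the full expansion in [9].

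## 3 Mutation networks

It is convenient to rescale time and use the generator

$$
\mathcal A=\frac1{2N}\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j+\sum_i\big[(xQ)_i+x_i(s_i-\bar s)\big]\partial_i,\qquad \bar s=s\cdot x,
$$

where $Q$ is a mutation rate matrix. Let $n$ be an upper bound for the size of the instance to be reduced. We assume throughout that $n$ is large, and set

$$
\lambda=n^4,\qquad S=\lambda^2,\qquad M=\lambda^{40},\qquad \eta=\lambda^{-10},\qquad \lambda^{100}\le N\le 2^{150\lambda}.
$$

The constants $c,C$, and those implicit in $O(\cdot)$, are absolute. Total mutation rates will not exceed $2M$, so $N\mathcal A=\mathcal L$ with

$$
\theta=4NM,\qquad P=I+Q/(2M),\qquad \sigma_i=2Ns_i. \tag{3.1}
$$

A *network* is a set of alleles with the following structure.

- There are two *sinks* $a,b$, which have fitness $S+1$ and do not mutate.
- Every other allele $i$ has a *position* in $M^{-1}\mathbb Z$. It mutates at total rate $M+s_i$, either to a sink or to alleles at the next position. Non-zero rates are at least 1, and at most $\lambda$ alleles share a position. Unbranched paths of alleles are called *tracks*.
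- The *root path* begins at an allele $r$, occupies the positions in $[-\lambda^4-3,-1)$, has fitness $S+2$, and receives no mutations from elsewhere. It continues through position 0 as a track of fitness 0, the *trunk*. All remaining alleles have $|s_i|\le S$.
- Every allele can be reached from $r$, and every allele leads to a sink.

In Section 6.2 the non-negative positions are wound around a circle. This causes no difficulty, since positions are only compared locally. Any irrational fitness specified below is rounded to $M$ binary places.

### 3.1 A harmonic function

Let $A$ be the set of alleles from which $b$ cannot be reached, and $B$ the set from which $a$ cannot be reached. Write $\partial_{i\to j}=\partial_j-\partial_i$. The next function plays the role of the probability of absorption in $b$.

**Lemma 3.1.** There is a $C^2$ function $\phi:\Delta\to[0,1]$ with $\mathcal A\phi=0$ which equals 0 on states supported by $A$ and 1 on states supported by $B$. Moreover,

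$$
|\partial_{i\to j}\phi|\le\Lambda,\qquad|\partial_{i\to j}\partial_{k\to l}\phi|\le\Lambda^2,\qquad\text{where }\Lambda=CNS\le e^{105\lambda}.
$$

*Proof.* Let $f_t(x)$ be the expected total frequency of $B$ at time $t$. We use the ASG [5, 16], started from one line. Each line branches at rate $\omega=2S+2$, and each pair coalesces at rate $1/N$. The $K_t$ lines present at time $t$ receive independent types with law $x$.

Given the graph, the probability that the sampled line has a type in $B$ is affine in each of these $K_t$ laws. Hence the derivatives of $f_t$ of order $j$ are bounded by $\mathbb E(2K_t)^j$. The stationary law of $K$ is Poisson$(2N\omega)$ conditioned to be positive, so $K_t$ is stochastically smaller than $1+\mathrm{Poisson}(2N\omega)$. Derivatives of order $j\le3$ are therefore at most $(CNS)^j$, uniformly in $t$.

Along a subsequence, $T^{-1}\int_0^Tf_t\,dt$ converges in $C^2$ to some $\phi$. Its image under $\mathcal A$ is $(f_T-f_0)/T$, which tends to 0. The boundary values hold because $A$ and $B$ are disjoint and closed under mutation. ∎

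### 3.2 Moving along the network

A *state* is a non-zero vector $y\in\mathbb R_+^d$, and $\phi(y)$ means $\phi(y/\|y\|_1)$. The *mass* of a track is the sum of its coordinates. The *width* of a state, or of part of one, is the diameter of its set of occupied positions. Certain integer positions are designated as *checkpoints*. A state is *at* the checkpoint $\kappa$ if all its occupied positions lie within $\lambda^{-3}$ of $\kappa$.

A *step* leads from such a state to the next checkpoint $\kappa'\le\kappa+\lambda^4$. In all our steps, no occupied track feeds a sink before position $\kappa'+1$. Let $\mu$ be the midpoint of the occupied positions. For a time $T=\kappa'-\mu$ we run a WF diffusion $X'$ which differs from the true one in three ways:

- it uses the unrounded fitnesses and rates;
- alleles at position $\kappa'+1/2$ do not mutate;
- each individual inherits a neutral *tag*, the position of its ancestor at the start of the step.

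An individual is *stray* at time $u$ if its position minus its tag differs from $u$ by more than $\eta$. At time $T$ we *clean* the state: we delete the stray individuals, and then every class (track, tag) of frequency at most $e^{-\lambda^2}$.

Thus a step increases the width of the descendants of any part of the population by at most $2\eta$. If the width was at most $\lambda^{-3}$, the new state is at $\kappa'$.

**Lemma 3.2.**

1. With probability at least $1-e^{-\lambda^9}$, the stray frequency stays below $e^{-\lambda^9}$ throughout the step.
2. $|\mathbb E\phi(X'_T)-\phi(X'_0)|\le e^{-\lambda^8}$.
3. On the event in 1, cleaning changes $\phi$ by at most $e^{-\lambda}$.

Parts 1 and 2 also hold if a sink is present initially and is never counted as stray.

*Proof.* For an individual whose position minus tag is $\varrho$, put

$$
\psi_u=\min\big\{1,\;2e^{-\eta\sqrt M}\cosh\big(\sqrt M(\varrho-u)\big)\big\},
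$$

and put $\psi_u=0$ on the sinks. Stray individuals, which include all those at $\kappa'+1/2$, have $\psi_u=1$. Where $\psi_u=1$, mutation cannot increase it. Elsewhere we use

$$
(M+s_i)\big(e^{\pm1/\sqrt M}-1\big)\mp\sqrt M\le2 .
$$

Selection contributes a growth rate of at most $2S+2$. Hence $e^{-(2S+4)u}X'_u\cdot\psi_u$ is a supermartingale, started from at most $2e^{-\lambda^{10}}$. Since $(2S+4)T\le3\lambda^6$, the maximal inequality gives part 1.

After the tags are forgotten, the drift of $X'$ differs from the true drift by at most $C(MX'_u\cdot\psi_u+2^{-M})$ in $\ell^1$. Part 2 follows from Itô's formula and Lemma 3.1. Finally, cleaning removes a frequency of at most $e^{-\lambda^9}+\lambda Me^{-\lambda^2}$, which gives part 3. ∎

Call an event *negligible* if its probability, given the state at the start of the step, is $O(e^{-\lambda})$. We iterate steps and stop if one of the negligible events described here or below occurs. If part 1 fails, we stop without cleaning. For any stopping rule that uses at most $K$ steps, the resulting chain of states satisfies

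$$
|\phi(y_{\rm start})-\mathbb E\phi(y_{\rm stop})|\le2Ke^{-\lambda}. \tag{3.2}
$$

It therefore suffices to analyse this chain.

### 3.3 Junctions and contests

We repeatedly use the exponential martingale inequality: a continuous martingale with bracket at most $v$ deviates by $t$ from its initial value with probability at most $2e^{-t^2/(2v)}$.

A *junction* is a stretch of length 5 with zero fitness, in whose middle tracks may merge or split. Let $\rho_v(i)$ be the probability that the mutation chain started from $i$ leaves on the track $v$. Then $X'_u\cdot\rho_v$ is a martingale with bracket at most $6/N$. Outside a negligible event, the final frequency of every $v$ is therefore within $N^{-1/3}$ of $X'_0\cdot\rho_v$. It is zero if the latter is zero.

A *contest* is a step of length $\lambda^4$ in which the population consists of two classes, each of constant fitness, with fitness difference 1 and no mutation between them. The frequency of the fitter class is then a one-dimensional WF diffusion. Its fixation probability and Green function satisfy

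$$
\Phi(z)=\frac{1-e^{-2Nz}}{1-e^{-2N}},\qquad G(z,y)\le G(y,y)\le\frac{\Phi(y)\Phi(1-y)}{y(1-y)}.
$$

The mean absorption time is thus at most $C\log N\le C'\lambda$ from every starting point. By the Markov property, a contest remains undecided with probability at most $e^{-c\lambda^3}$.

## 4 Bottlenecks

### 4.1 Feller's diffusion

Let $dF=\sqrt F\,dW$ with $F(0)=m$. We need four facts.

**(F1)** $F(u)$ is a sum of a Poisson$(2m/u)$ number of independent exponential variables of mean $u/2$. In particular $\mathbb P(F(u)=0)=e^{-2m/u}$.

**(F2)** With probability at least $1-e^{-2\lambda}$, we have $F(u)\le(m+\lambda)(1+u)$ for all $u$. Indeed, $\exp(2F(u)/(1+u))$ is a positive local martingale.

**(F3)** $\mathbb P(\sup_{u\le t}|F(u)-m|\ge m/10)\le2e^{-m/(220t)}$, by the exponential martingale inequality.

**(F4)** If $m\le t_1\le t_2$, then $\mathbb P(F\ge t_1/2\text{ on }[t_1,t_2])\ge cm/t_2$.

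To see (F4), note that $\mathbb P(F(t_1)\ge t_1)\ge cm/t_1$ by (F1). From there, $F$ exceeds $1000t_2$ before falling to $t_1/2$ with probability at least $t_1/(2000t_2)$. By (F3), it then stays above $900t_2$ for a time $t_2$ with probability at least $1/2$.

### 4.2 One bottleneck

A *slot* is a stretch $[\kappa,\kappa+5]$ of parallel tracks between two checkpoints. Each track $v$ has a weight function $w_v$ with the following profile. It equals 1 up to $\kappa+1$ and changes geometrically on $[\kappa+1,\kappa+2]$. It takes a constant *plateau* value on $[\kappa+2,\kappa+3]$, changes geometrically on $[\kappa+3,\kappa+4]$, and takes a constant *final* value afterwards. The allele of track $v$ at position $t$ has fitness

$$
M\big(w_v(t+1/M)/w_v(t)-1\big). \tag{4.1}
$$

One track is the *target*, with plateau value $\beta/N$ and final value $g$. Some of the others are *inputs*, with plateau value $L$ and final value 1. The rest have weight 1. We require

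$$
1\le L\le N^{1/10},\qquad e^{-\lambda^2/2}\le\beta/N\le g\le\min(1,\beta/\lambda^2),
$$

so that all fitnesses lie in $[-S,S]$.

To follow masses through a step, we use the relation between WF and branching diffusions (compare [17]). Let $R_0$ be the initial total mass, and set

$$
dR=R\,(\bar s\,du+N^{-1/2}dW),\qquad Y=RX',
$$

with $W$ an independent Brownian motion. Itô's formula shows that $Y_i$ has the linear drift $(YQ)_i+s_iY_i$, and that

$$
d\langle Y_i,Y_j\rangle=\delta_{ij}\,\frac{RY_i}{N}\,du. \tag{4.2}
$$

The outcome of the step is the cleaned vector $Y_T$.

Given initial masses $m_v$, let $J$ be $L$ times the total mass of the inputs. Let $h$ be $J$ plus the total mass of the tracks that are neither inputs nor the target.

**Lemma 4.1.** Suppose that all $m_v\le3$ and that $h\ge N^{-1/10}$. Put

$$
\tau_-=\frac h{5\beta},\qquad\tau_+=\frac{50(h+\lambda)}\beta .
$$

There is a Feller diffusion $F$, started from the mass of the target, such that the following hold outside a negligible event.

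1. The mass of each non-target track changes by at most $N^{-1/4}$. Empty tracks stay empty.
2. $F$ obeys the bound in (F2). For some $\tau\in[\tau_-,\tau_+]$, the final mass of the target is within $1/N$ of $gF(\tau)$, and is zero if $F(\tau)=0$.
3. The last assertion also holds for the part of the target carrying each tag $j$, with times $\tau^j\in[\tau_-,\tau_+]$ and mutually independent Feller diffusions $F^j$.

*Proof.* Let $V_v=\sum_{i\in v}Y_i/w_v(i)$. An allele mutates at rate $M+s_i$, so (4.1) makes $V_v$ a local martingale. By (4.2), its bracket grows at rate $(R/N)\sum_{i\in v}Y_i/w_v(i)^2$.

We work on the event of Lemma 3.2(1), up to the first time that $R$ reaches $R_+=4(h+\lambda)\le16\lambda N^{1/10}$. Put $\bar w_v(u)=w_v(\mu+u)$. Individuals that are not stray lie within $2\lambda^{-3}$ of $\mu+u$, so their weights are within a factor $1.1$ of $\bar w_v$. Hence

$$
R\le1.2\sum_v\bar w_vV_v. \tag{4.3}
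$$

*Non-target tracks.* Here $w_v\ge1$, so the bracket is at most $24R_+/N$ while $V_v\le4$. Outside a negligible event, every such $V_v$ stays within $N^{-1/4}/2$ of $m_v$. Since $\lambda LN^{-1/4}\le h/100$, these tracks contribute at most $1.01h$ to the sum in (4.3). They also ensure that $R\ge0.9h$ during the middle half of the plateau.

*The target.* Drop the index $v$. By time change, $V=F(\tau(\cdot))$, where $\tau=\int d\langle V\rangle/V$ and $F$ is a Feller diffusion. We may assume that $F$ obeys (F2). We may also assume that, after first falling to $e^{-\lambda^8}$, it never exceeds $e^{-\lambda^7}$, since the contrary event is negligible by the maximal inequality.

While $V>e^{-\lambda^8}$, stray individuals contribute at most $Ne^{\lambda^2-\lambda^9}=o(V)$ to $\sum Y_i/w(i)$ and to $\sum Y_i/w(i)^2$. During that time, therefore,

$$
\frac{R}{2N\bar w}\le\tau'\le\frac{2R}{N\bar w}. \tag{4.4}
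$$

The step lasts less than 6 time units. Up to the end of the plateau $\bar w$ is non-increasing, so $\bar w\tau\le12R_+/N$. Afterwards $\bar w\le g$ and $\tau\le12R_+/\beta$. In both cases $\bar w\tau\le12R_+/\lambda^2$, and (F2) gives

$$
\bar wV\le\lambda+3+13R_+/\lambda .
$$

This also holds once $V$ has fallen to $e^{-\lambda^8}$. Now (4.3) gives $R<R_+/2$, so $R$ never reaches $R_+$. Cleaning thus removes a mass of at most $1/(2N)$, and part 1 follows. In particular, the final total mass is at least $h/L-\lambda N^{-1/4}\ge1/N$.

If $V$ stays above $e^{-\lambda^8}$, then (4.4) gives $\tau(T)\in[\tau_-,\tau_+]$, and part 2 holds with $\tau=\tau(T)$. Otherwise, let $u_0$ be the first time that $V\le e^{-\lambda^8}$, and take $\tau=\max(\tau(u_0),\tau_-)$. Both $V(T)$ and $F(\tau)$ are then at most $e^{-\lambda^7}$, and cleaning deletes the target. This proves part 2.

The parts of $V$ with different tags are orthogonal, by (4.2). Knight's theorem [13, Thm. II.7.3] represents orthogonal continuous local martingales as time changes of independent Brownian motions. The corresponding $F^j$ are therefore independent. Repeating the preceding paragraph for each tag proves part 3. ∎

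### 4.3 Gates and lotteries

By Lemma 4.1 and (F1), in every slot

$$
\mathbb P(\text{the target has positive final mass})\le30\beta/h+O(e^{-\lambda}). \tag{4.5}
$$

A *gate* is a slot with $\beta=\lambda^3$. A *lottery* is a slot without inputs, with $e^{-\lambda/2}\le\beta\le1/\lambda$ and $g=\beta/\lambda^4$.

**Corollary 4.2.** Suppose that all masses are at most 3, the target has mass $m\in[1/2,2]$, and some other track has mass at least $1/2$.

1. In a gate, outside a negligible event, the final mass of the target is at most $g(2\lambda+L)+1/N$. If $J\le1$, it is within $gm/10+1/N$ of $gm$.
2. In a lottery, outside a negligible event, the final mass of the target is at most 1. It is positive with probability at most $61\beta$. With probability at least $\beta/\lambda^2$ the target *wins*, meaning that its final mass is at least $2\lambda^{-5}$ and carries a single tag.

*Proof.* The upper bounds on the mass follow from (F2), using $h\le3\lambda L$ in a gate and $h\le3\lambda$ in a lottery. In a gate with $J\le1$ we have $\tau_+\le250/\lambda^2$, and (F3) applies.

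In a lottery, (4.5) gives the bound $61\beta$. Moreover $[\tau_-,\tau_+]\subset[t_1,t_2]$, where $t_1=1/(10\beta)$ and $t_2=200\lambda/\beta$. For each tag $j$, consider the event that $F^j\ge t_1/2$ on $[t_1,t_2]$ while all other $F^{j'}$ vanish at $t_1$. These events are disjoint. By (F1), (F4) and independence, their probabilities sum to at least $c\beta/\lambda$. Outside a negligible event each implies a win, since $gt_1/2=\lambda^{-4}/20$. ∎

A gate thus preserves its target, up to the factor $g$, if all inputs are empty. By (4.5), it is likely to delete the target if $J\gg\lambda^3$.

## 5 Stationary distributions

An *initial state* is a state on the trunk, at checkpoint 0, of width at most $4\eta$. Fix a rational $\alpha\in[e^{-\lambda/2},1]$ and put $\epsilon=2^{-d^2}$. Add to the network the *restart* mutations $a\to r$ at rate $\epsilon$ and $b\to r$ at rate $\alpha\epsilon$. The mutation matrix becomes irreducible. Let $\mathcal A^*$ be the new generator and $\pi$ its stationary distribution.

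**Proposition 5.1.** If $\phi\ge e^n\alpha$ on all initial states, then $q_b\ge1-3e^{-n}$. If $\phi\le e^{-n}\alpha$ on all initial states, then $q_b\le5e^{-n}$.

*Proof.* We first show that $\pi$ is concentrated near $e_a$ and $e_b$. For a non-sink allele $i$, the identity $\pi(\mathcal A^*x_i)=0$ reads

$$
\text{mean mutation flow into }i=\pi\big[x_i(M+\bar s)\big]\in[Mq_i/2,\,2Mq_i]. \tag{5.1}
$$

Thus $q_r\le2\epsilon/M$, and $q_i$ grows by a factor of at most 4 at each mutation along the root path. The mean frequency of that path is therefore at most $4^d\epsilon$.

Let $z=x_a+x_b$. Only root alleles are fitter than the sinks, so $\pi(\mathcal A^*z)=0$ bounds the mean flow into the sinks by $(1+4^d)\epsilon$. By (5.1), $q_j\le2Mq_i$ along each network edge $j\to i$ between non-sink alleles. Every allele leads to a sink, and so

$$
\pi(1-z)\le M^{2d}2^{-d^2},\qquad\pi(x_ax_b)\le6NM\,\pi(1-z). \tag{5.2}
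$$

The second bound comes from $\mathcal A^*(x_ax_b)\le-x_ax_b/N+6M(1-z)$.

Next, $\pi(\mathcal A^*\phi)=0$ and $\mathcal A\phi=0$ give

$$
\pi\big[x_a\,\partial_{a\to r}\phi+\alpha x_b\,\partial_{b\to r}\phi\big]=0.
$$

Using (5.2), Lemma 3.1 and $d\ge\lambda^{44}$, we obtain

$$
q_a\,\partial_{a\to r}\phi(e_a)+\alpha q_b\,\partial_{b\to r}\phi(e_b)=O(e^{-\lambda}). \tag{5.3}
$$

To evaluate these derivatives, put $\delta=e^{-\lambda^2}$ and start from $(1-\delta)e_a+\delta e_r$. The step along the root path to position $-3$ is a contest between the root alleles and $a$. Let $\bar\phi$ be the conditional mean of $\phi$ at its end, given that the root alleles have fixed. The same value arises with $b$ in place of $a$. By Lemma 3.2(2),

$$
\begin{aligned}
\phi\big((1-\delta)e_a+\delta e_r\big)&=\Phi(\delta)\,\bar\phi+O(e^{-c\lambda^3}),\\
1-\phi\big((1-\delta)e_b+\delta e_r\big)&=\Phi(\delta)(1-\bar\phi)+O(e^{-c\lambda^3}).
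\end{aligned}
$$

Divide by $\delta$. The Taylor remainders are $O(\Lambda^2\delta)$ and $\Phi(\delta)/\delta\ge1$, so (5.3) becomes

$$
q_a\bar\phi=\alpha q_b(1-\bar\phi)+O(e^{-\lambda}). \tag{5.4}
$$

Conditioning on fixation multiplies the exceptional probability in Lemma 3.2(1) by at most $2/\delta$. Cleaning, followed by one more step to checkpoint 0, therefore shows that $\bar\phi$ is within $O(e^{-\lambda})$ of an average of $\phi$ over initial states. Both conclusions now follow from (5.4), (5.2) and $\alpha\ge e^{-\lambda/2}$. ∎

## 6 Two reductions

Both constructions below take polynomial time and have $d\le n^{600}$. The bounds of Proposition 5.1 therefore meet the promise of Gap.

### 6.1 Set cover—proof of Theorem 2.1(a)

The input is a universe of at most $n$ elements, a family of at most $n$ subsets, and an integer $k\le n$. Deciding whether at most $k$ of the subsets cover the universe is NP-complete [14]. Put $N=\lambda^{100}$ and $p=4^{-n^2}$. After checkpoint 0 the network has four parts.

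1. A junction splits the trunk equally into a *ballast* track, one track for each subset, and one *guard* track for each element. We rescale the resulting state so that each track has mass $1+o(1)$.
2. Each subset track in turn is the target of a lottery with $\beta=p$.
3. Each guard in turn is the target of a gate with $L=\lambda^{10}$ and $g=\lambda^{-11}$. Its inputs are the subsets that contain its element.
4. Let $\kappa$ be the checkpoint ending the last gate. From position $\kappa+1$ on, the guards have fitness 1 and the other tracks have fitness 0. There are checkpoints at $\kappa+2$ and $\kappa+2+\lambda^4$. One unit later the guards feed $a$ and the other tracks feed $b$.

There are fewer than $\lambda$ steps, so the width stays below $\lambda^{-3}$. Outside negligible events, all masses in parts 2 and 3 stay below 3. A mass changes by at most $\lambda N^{-1/4}=\lambda^{-24}$ in total over the slots in which it is not the target. In particular the ballast stays above $1/2$, and Corollary 4.2 applies throughout.

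Suppose that there is a cover of size at most $k$. All its members win their lotteries with probability at least $(p/\lambda^2)^k$, up to negligible events. Every gate then has $J\ge\lambda^5$. By (4.5), all guards are deleted with conditional probability at least $1/2$. The state is then supported by $B$. By (3.2), every initial state satisfies

$$
\phi\ge\tfrac12(p/\lambda^2)^k-O(\lambda e^{-\lambda})\ge p^{k+1/4}. \tag{6.1}
$$

Suppose that there is no such cover. More than $k$ subset tracks survive with probability at most $2^n(61p)^{k+1}$. If at most $k$ survive, some guard has only empty inputs. Outside negligible events, it reaches $\kappa$ with frequency at least $\lambda^{-12}/6$.

In the next step the total frequency of the guards has non-negative drift and bracket at most $3/N$. Outside a negligible event it therefore ends above $\lambda^{-13}$. The guards then fail to win the contest with probability at most $e^{-2N\lambda^{-13}}+e^{-c\lambda^3}$. If they win, the state is supported by $A$. Hence every initial state satisfies

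$$
\phi\le2^n(61p)^{k+1}+O(\lambda e^{-\lambda})\le p^{k+3/4}. \tag{6.2}
$$

Proposition 5.1, with $\alpha=p^{k+1/2}$, now shows that Gap is NP-hard. It remains to meet the restrictions in (a).

#### Reversible mutation

Call the non-sink alleles above the *head*. They form a tree rooted at $r$, whose leaves all lie at the same depth $D\in[\lambda^{44},3\lambda^{44}]$. Reversing every mutation would allow lineages to enter the head backwards from a sink. We suppress this by inserting long paths of unfit alleles.

Put $H=\lambda^{141}$. Add alleles $a_1,\dots,a_H$ of fitness 0, and write $a_0=a$. With $d$ denoting the final number of alleles, put $\xi=2^{-d^2}$. Let $a_j\to a_{j-1}$ have rate $M$ and $a_{j-1}\to a_j$ have rate $\xi M$. Redirect to $a_H$ the leaves that fed $a$. Do the same for $b$.

The proof of Lemma 3.1 applies to this enlarged system, and we let $\phi$ be its harmonic function. Our steps never reach the new alleles, and the rate $\xi M$ out of the sinks is below the rounding error allowed in Lemma 3.2. Thus (6.1), (6.2) and the evaluation of the derivatives at $e_a,e_b$ remain valid.

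Now put $\zeta=20^{-D}$ and redefine $\epsilon=\zeta^{D+1}\xi^{H+1}$. Add the restart mutations with this $\epsilon$, together with the following *reverse* mutations:

- $j\to i$ at rate $\zeta Q_{ij}$, for each edge $i\to j$ within the head;
- $j\to i$ at rate $\xi Q_{ij}$, for each edge from a leaf $i$ to $j\in\{a_H,b_H\}$;
- $r\to a$ at rate $\zeta$, and $r\to b$ at rate $\alpha\zeta$.

Detailed balance holds with weight $\zeta^{-l}$ at depth $l$ of the head and weight $\zeta^{-D}\xi^{j-H-1}$ at $a_j$ and $b_j$. By (3.1), $\theta$ and all $|\sigma_i|$ are at most $4\lambda^{140}\le d$. It suffices to recover (5.2) and (5.3) for the resulting generator $\mathcal A^*$.

Let $x_*$ be the total frequency of the head, and put $y_j=x_{a_j}+x_{b_j}$, so that $y_0=z$. Write $q_*=\pi(x_*)$ and $q_H=\pi(y_H)$, and let $q^{(l)}$ be the mean frequency at depth $l$. The bounds in (5.1) still hold, and give

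$$
q^{(l)}\le4q^{(l-1)}+4\zeta q^{(l+1)}+4\epsilon\mathbf 1_{\{l=0\}}+4\lambda\xi q_H\mathbf 1_{\{l=D\}},
$$

with $q^{(-1)}=q^{(D+1)}=0$. Multiplying by $8^{-l}$ and summing yields

$$
q_*\le9^D(\epsilon+\xi q_H). \tag{6.3}
$$

In particular $q_*\le4^d\xi$. The sinks mutate at rate at most $2\xi M$, so the derivation of (5.2) goes through as before.

To bound $q_H$, put $\gamma=\lambda^{90}$ and

$$
E=e^{\gamma(1/2-z)},\qquad c_j=(1+1/M)^{j-H}+(2H-j)E,\qquad f=\sum_{j=1}^H\xi^{H-j}y_jc_j .
$$

We have $|\bar s-(S+1)z|\le(S+2)x_*$. The drift of $z$ is therefore at least $(S+1)z(1-z)-(S+2)x_*-2\xi M$. Since $\gamma\le N$, it follows that

$$
\mathcal A^*E\le\gamma E\big((S+2)x_*+2\xi M\big).
$$

The covariation of $y_j$ and $E$ grows at rate $\gamma zy_jE/N\le zy_jE$. In $\mathcal A^*(y_jE)$ this is outweighed by the selection term $-(S+1)zy_jE$.

In $\mathcal A^*f$, the terms involving $x_*$ sum to at most $e^\gamma x_*$, and mutation out of the sinks into $a_1,b_1$ contributes at most $\xi^HMc_1$. In the remaining terms, the coefficient of $\xi^{H-j}y_j$ for $j<H$ is at most

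$$
(1+1/M)^{j-H}\big(1-(S+1)z\big)-ME+\xi e^\gamma .
$$

This is negative. Indeed, if $z\le1/2$ then $E\ge1$, while if $z>1/2$ the first term is negative and $E\ge e^{-\gamma/2}$. The coefficient of $y_H$ is at most $-M+\xi e^\gamma\le-1$. Therefore

$$
\mathcal A^*f\le-y_H+\xi^HMc_1+e^\gamma x_* .
$$

By (5.2), $\pi(E)\le e^{-\gamma/4}+4e^{\gamma/2}\pi(1-z)\le2e^{-\gamma/4}$. Hence $M\pi(c_1)\le e^{-\gamma/5}\le\zeta^{D+2}$, and stationarity gives

$$
\xi q_H\le\zeta\epsilon+\xi e^\gamma q_*.
$$

Together with (6.3), this yields $\xi q_H\le2\zeta\epsilon$ and $q_*\le2\cdot9^D\epsilon$. The reverse mutations thus contribute at most

$$
3\lambda M\Lambda(\zeta q_*+\xi q_H)\le\epsilon e^{-\lambda}
$$

to $\pi(\mathcal A^*\phi)$ in absolute value. Dividing by $\epsilon$ gives (5.3), which completes the proof of (a). ∎

### 6.2 Iterated circuits—proof of Theorem 2.1(b)

Consider a circuit of NOR gates, with at most $n$ inputs and gates. It maps a memory string to a new string of the same length, and also computes two flags, *accept* and *reject*. The outputs and flags are distinct gates. We are promised that, when the circuit is iterated from the zero string, a flag is raised within $2^n$ iterations. The first time this happens, exactly one flag is raised and the new string is zero.

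Deciding which flag is raised is PSPACE-hard, since the circuit can compute the transition function of any polynomial-space Turing machine.

Put $N=2^{150\lambda}$. The positions after checkpoint 0 lie on a circle, and one *round* of the circle performs one iteration. A bit is false if its track is empty. Besides the memory, two tracks called the *candidate* and the *backup* pass from one round to the next. Together they form the *germline*. Their purpose is to keep the population synchronised for exponentially many rounds. A round consists of the following steps.

1. A junction merges the germline with the trunk, and splits the result equally into fresh tracks: a ballast, a new candidate, a new backup, and one track for each circuit gate. The incoming memory tracks run alongside. We rescale so that the fresh tracks have mass $1+o(1)$.
2. In topological order, the track of each circuit gate is the target of a gate with the corresponding inputs and $L=e^{7\lambda}$. We take $g=e^{-4\lambda}$ for the new memory bits, and $g=1$ otherwise.
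3. The candidate and the backup are each the target of a gate whose inputs are the two flags, with $L=e^{7\lambda}$ and $g=1$.
4. The candidate is the target of a lottery with $\beta=1/\lambda$.
5. The backup is the target of a gate whose input is the candidate, with $L=e^{2\lambda}$ and $g=e^{-3\lambda}$.
6. The old memory, the internal gates and the ballast are erased. Each is the target of a slot without inputs, with $\beta=e^{-5\lambda}$ and $g=\beta/\lambda^2$.

One unit after the end of the round, the accept track feeds $b$, while the reject track and the erased tracks feed $a$. A round has fewer than $\lambda$ steps.

We claim that, outside negligible events and while the width is at most $\lambda^{-3}$, each round that raises no flag ends in a state with the following properties:

- the germline has mass in $[e^{-3\lambda}/2,\,3]$;
- the true bits of the correct memory string have masses in $[e^{-4\lambda}/2,\,2e^{-4\lambda}]$;
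- all other tracks are empty.

Start from such a state, or from an initial state. The memory has total frequency $o(1)$, so the rescaling in step 1 is possible. After it, the true bits have masses in $[2e^{-5\lambda},1]$.

In steps 2 and 3, a gate with a true input has $J\ge e^{2\lambda}$, so its target is deleted, by (4.5). A gate with no true input has $J=0$, so its target ends with mass in $[0.8g,1.2g]$. The circuit is therefore evaluated correctly.

If no flag is raised, the candidate and the backup pass step 3. In step 5, either the candidate has mass above $e^{-2\lambda}$, or $J\le1$ and the backup ends with mass at least $0.7e^{-3\lambda}$. By Corollary 4.2, both masses are at most $1+o(1)$. In step 6 we thus have $h\ge e^{-3\lambda}/2$, and (4.5) shows that every erasure succeeds. Changes of size $N^{-1/4}$ are too small to affect these estimates. This proves the claim.

If a flag is raised, the new memory is empty and step 3 deletes the germline. The flag track keeps $h\ge1/2$ in step 6. At the end of the round only this track is occupied, so $\phi=1$ on acceptance and $\phi=0$ on rejection.

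It remains to control the width. Call a round a *reset* if the candidate wins its lottery and the backup is deleted. After a win, step 5 has $J\ge e^{2\lambda}\lambda^{-5}$. A round without a flag is therefore a reset with conditional probability at least $\lambda^{-3}/2$.

A winning candidate carries a single tag, so it has width at most $2\eta$ after the lottery. By the end of the next round the whole population descends from it. Thus, as long as there is no run of $\lambda^5$ rounds without a reset, the width is at most

$$
2\eta\lambda(\lambda^5+3)<\lambda^{-3}.
$$

Such a run occurs within $2^n$ rounds with probability at most $2^ne^{-\lambda^2/2}$.

By (3.2), on initial states $\phi$ is within $O(2^n\lambda e^{-\lambda})$ of 1 if the circuit accepts, and of 0 if it rejects. Proposition 5.1 with $\alpha=4^{-n}$ shows that Gap is PSPACE-hard.

#### One selected allele

Start from the instance just constructed, including its restart mutations. Give all its alleles fitness 0, and add an allele $\dagger$ of fitness $-\Sigma$, where $\Sigma=2^{d^3}$. Let $i$ mutate to $\dagger$ at rate $S+2-s_i$, where $s_i$ is its former fitness. Let $\dagger$ mutate to $a$ at rate 1.

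The drift of $x_\dagger$ is at most

$$
(2S+2)(1-x_\dagger)-x_\dagger-\Sigma x_\dagger(1-x_\dagger).
$$

By the comparison theorem [13, Thm. VI.1.1], its stationary law is dominated by the law with density proportional to $x^{4N(S+1)-1}(1-x)^{2N-1}e^{-2N\Sigma x}$. This is dominated in turn by a Gamma law with shape $4N(S+1)$ and rate $2N\Sigma$. Thus $\mathbb Ex_\dagger^2\le CS^2/\Sigma^2$.

Let $\tilde x_i=x_i/(1-x_\dagger)$ for $i\ne\dagger$. On functions of $\tilde x$, mutation to $\dagger$ acts exactly as the former selection, and selection against $\dagger$ has no effect. The diffusion term is multiplied by $1/(1-x_\dagger)$, and mutation from $\dagger$ adds a drift of order $x_\dagger/(1-x_\dagger)$.

Take a smooth function $\chi$ equal to 1 on $[0,1/4]$ and to 0 on $[1/2,1]$. Let $f$ be any of the test functions used in Proposition 5.1. The new generator sends $\chi(x_\dagger)f(\tilde x)$ to

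$$
(\mathcal A^*f)(\tilde x)+O\big(d^2M\Lambda^2(x_\dagger+\Sigma\mathbf 1_{\{x_\dagger>1/4\}})\big).
$$

The stationary mean of the error is $O(d^2M\Lambda^2S^2/\Sigma)\le\epsilon^2$. The law of $\tilde x$ therefore satisfies each stationarity identity in the proof of Proposition 5.1 up to an error $\epsilon^2$. Such errors leave (5.2) and (5.3) intact. Since $|x_b-\tilde x_b|\le x_\dagger$, the reduction remains valid. Relabel $\dagger$ as allele 1. Membership in PSPACE follows from (c). ∎

## 7 Ancestral graphs

### Truncation of the graph—proof of Theorem 2.1(c)

Return to the time scale of $\mathcal L$, and put $\Theta=\theta+\sigma+\|\mathbf n\|_1+k+d\ell$. In the ASG each line branches at rate $\sigma/2$ and each pair coalesces at rate 1. Suppress branching whenever $K$ lines are present.

The truncated graph acts on the formal monomials $x^{\mathbf m}$ of degree $1\le m=\|\mathbf m\|_1\le K$ through the matrix

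$$
\begin{aligned}
\mathcal Gx^{\mathbf m}={}&\frac12\sum_im_i(m_i-1)x^{\mathbf m-e_i}+\frac\theta2\sum_{i,j}m_iP_{ji}x^{\mathbf m-e_i+e_j}-\frac m2(m-1+\theta)x^{\mathbf m}\\
&+\frac12\mathbf 1_{\{m<K\}}\Big[\sum_{i,j}m_i(\sigma+\sigma_i-\sigma_j)x^{\mathbf m+e_j}-\sigma m\,x^{\mathbf m}\Big].
\end{aligned}
$$

That is, $e^{t\mathcal G}x^{\mathbf n}$ is the probability of the sample when the lines at time $t$ receive independent types with law $x$. This semigroup is bounded, so $I-T\mathcal G$ is invertible for $T>0$. Our approximation is

$$
\hat q=\big[(I-T\mathcal G)^{-1}x^{\mathbf n}\big](e_1),
$$

which corresponds to running the graph for an independent exponential time of mean $T$. There are two sources of error.

*Finite time.* In the full ASG, let $t_j$ be the mean time to pass from $j$ to $j-1$ lines. Iterating $t_j=\binom j2^{-1}+\sigma t_{j+1}/(j-1)$ gives $t_j\le e^\sigma/\binom j2$. The mean time to reach one line is therefore at most $2e^\sigma$.

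With probability $e^{-\sigma/2}$ the graph then has one line for a unit of time. All entries of $e^{\theta(P-I)/2}$ are at least $e^{-C\Theta}$. On such a stretch, mutation can therefore be coupled to erase the ancestral type with probability at least $e^{-C\Theta}$. The mean time until such an erasure is at most $e^{C'\Theta}$, so the finite horizon causes an error of at most $e^{C'\Theta}/T$.

*Truncation.* The generator of the number of lines sends $2^j$ to $2^j(\sigma j/2-j(j-1)/4)\le e^{C\Theta}$. The graph thus reaches $K$ lines before the exponential time with probability at most $(2^{\|\mathbf n\|_1}+Te^{C\Theta})2^{-K}$.

We can choose a power of two $T=e^{O(\Theta)}$, and then $K=O(\Theta)$, so that $|\hat q-q(\mathbf n)|\le2^{-k-1}$. Computing $\hat q$ amounts to solving a rational linear system of dimension at most $(K+1)^d$, whose entries have $\Theta^{O(1)}$ bits. Gaussian elimination gives the stated time bound.

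Rational linear systems can also be solved in space polylogarithmic in their total size [3]. Here each bit of the system can be generated on demand in space polynomial in $\ell+k$, and $d\log\Theta$ is polynomial in $\ell+k$. This gives the space bound. ∎
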